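\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{\bf Primitive directed graphs with more than one end}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05 C 20, 20 B 15, 20 E 08}

\begin{abstract}
A directed graph is {\em primitive} if its automorphism group
preserves no equivalence relation on the vertices apart from the
trivial and universal ones. Jung and Watkins determined the primitive
undirected graphs of connectivity one, and Smith determined the
directed ones. Both theorems concern the full automorphism group of a
graph that can be cut at a single vertex. We remove both restrictions.

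We first give a necessary and sufficient condition for the primitivity
of an arbitrary group preserving a tree-decomposition. In particular,
we characterise all groups that act primitively on a graph of
connectivity one.

We then characterise the primitive directed graphs with more than one
end, with no assumption of local finiteness. If $\kappa$ vertices
separate two ends, the criterion involves only the groups induced on at
most two pieces of the graph, and some families of subgroups of
$\sym(\kappa)$ computed from them. For connectivity two we make it
explicit.
\end{abstract}

\maketitle

\section{Preliminaries}

By a {\em graph} we mean a directed graph with no loops or multiple
edges; an undirected graph is one whose edge relation is symmetric.
Paths, components and connectivity ignore the directions of edges. A
connected graph has {\em more than one end} if the removal of some
finite set of vertices leaves two components that contain rays. We
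write $\kappa$ for the least size of such a set. If a vertex-transitive
graph is not locally finite, then every component left by the removal
of a finite set contains a ray. So if its connectivity is finite, it
has more than one end and $\kappa$ is its connectivity.

Throughout, $G$ is a transitive group of permutations of an infinite
set $\Omega$, acting on the right. We write $G_{\alpha,y}$ for
$G_\alpha\cap G_y$. A {\em congruence} is a $G$-invariant equivalence
relation, and $G$ is {\em primitive} if every congruence is trivial or
universal. This happens if and only if $G_\alpha$ is a maximal subgroup
of $G$. We shall use the following standard fact: a primitive
permutation group in which a point stabiliser fixes a second point is
cyclic of prime order.

Our starting point is Smith's extension of the theorem of Jung and
Watkins \cite{jw77} to directed graphs.

\begin{thm}[{\cite[Theorem 3.3]{smith10}}] \label{thm:smith}
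A vertex-transitive graph of connectivity one is primitive precisely
when its blocks are pairwise isomorphic, have at least three vertices,
and have automorphism groups that are primitive and not regular. \qed
\end{thm}

Analogous criteria have since been found for groups acting on trees
with Tits' independence property (P); see \cite{cdm, smith17, rs}.
Without this property, necessary conditions are known. Smith
\cite[Theorem 2.5]{smith10} gave one for groups acting on graphs of
connectivity one. M\"oller \cite{moller} showed that a group acting
primitively on a locally finite graph with more than one end also acts
on a graph of connectivity one with the same vertices, and this led to
the structure theorems of \cite{smith07, smith19}. Jung and Watkins
\cite{jw89} showed that no infinite locally finite primitive graph has
connectivity two.

Theorems~\ref{thm:group} and~\ref{thm:one} below give necessary and
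sufficient conditions with no independence hypothesis.
Theorem~\ref{thm:main} extends Theorem~\ref{thm:smith} to every graph
with more than one end, and Theorem~\ref{thm:two} works out the case
$\kappa=2$. We have nothing to say about one-ended locally finite
graphs.

A {\em decomposition} of $\Omega$ consists of a tree $T$, whose two
bipartite classes we call {\em part nodes} and {\em separator nodes},
and a non-empty set $V_x\subseteq\Omega$ for each node $x$, such that
\begin{itemize}
\item[(D1)] for each $\alpha\in\Omega$, the set
$T_\alpha:=\{x \mid \alpha\in V_x\}$ is a non-empty subtree;
\item[(D2)] $V_s\subseteq V_t$ whenever a separator node $s$ is
adjacent to a part node $t$;
\item[(D3)] some $V_x$ has at least two elements.
\end{itemize}
It is {\em $G$-invariant} if $G$ acts on $T$, preserving the two
classes, with $V_{x^g}=(V_x)^g$. It is a decomposition {\em of a graph}
$\Gamma$ if $\Omega=V\Gamma$ and any two adjacent vertices lie in a
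common set $V_x$. The basic example is the block-cut-vertex tree of a
vertex-transitive graph of connectivity one. Its part nodes are the
blocks, and its separator nodes are the vertices $\gamma$, with
$V_\gamma=\{\gamma\}$.

Edges of $T$ are taken with a direction, and $E(y)$ is the set of edges
leaving the node $y$. Given $e=(y,z)$, let $\bar e=(z,y)$, and let the
{\em branch} $B_e$ be the component of $T\setminus\{y\}$ containing
$z$. Put
\[ \Omega_e:=\{\alpha \mid T_\alpha\subseteq B_e\},\qquad
   S_e:=V_y\cap V_z,\qquad G_e:=G_{y,z}, \]
and let $N_e$ be the pointwise stabiliser of $S_e$ in $G_e$. The set
$\Omega$ is the disjoint union of $\Omega_e$, $S_e$ and
$\Omega_{\bar e}$. It is also the disjoint union of $V_y$ and the sets
$\Omega_f$ with $f\in E(y)$. If $\alpha\in\Omega_e$, then
$G_{\alpha,y}$ fixes the geodesic from $y$ to $T_\alpha$, and so
\[ G_{\alpha,y}=G_\alpha\cap G_e . \]

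\section{Local structure}

Fix a $G$-invariant decomposition of $\Omega$. We shall show that every
failure of primitivity can be seen at a single node of $T$.

A {\em local congruence} is a family of equivalence relations
$\approx_x$ on the sets $V_x$, invariant under $G$, such that
$\approx_y$ and $\approx_z$ agree on $V_y\cap V_z$ whenever $y$ and $z$
are adjacent. It is {\em trivial} or {\em universal} if all its members
are.

\begin{lemma} \label{lem:extend}
Every local congruence is the restriction of a congruence on $\Omega$.
\end{lemma}

\begin{proof}
The relations $\approx_x$ generate a congruence $\approx$. Suppose
$\alpha,\beta\in V_x$ and $\alpha\approx\beta$; we must show that
$\alpha\approx_x\beta$. There is a chain
$\alpha=\alpha_0,\ldots,\alpha_n=\beta$ with
$\alpha_{i-1}\approx_{x_i}\alpha_i$, and a finite subtree $F$
containing $x$ and every $x_i$. Choose these with $F$ as small as
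possible. By merging steps, we may assume that consecutive nodes $x_i$
are distinct.

Suppose $F$ has a leaf $z\neq x$, with neighbour $z'$ in $F$. If
$x_i=z$, then each of $\alpha_{i-1}$ and $\alpha_i$ lies in $V_z$ and
in $V_w$ for some other node $w$ of $F$, namely $x_{i\pm1}$ or $x$. By
(D1) both lie in $V_{z'}$, so $\alpha_{i-1}\approx_{z'}\alpha_i$. We
can therefore replace $z$ by $z'$ throughout and delete $z$ from $F$.
This contradiction shows that $F=\{x\}$.
\end{proof}

The next lemma is a ping-pong argument. It develops the one used for
$\langle G_\alpha,G_\beta\rangle$ in \cite[Section 2]{smith10} and in
\cite[Appendix B]{mv}. The difference is that the second group need not
be a point stabiliser.

\begin{lemma} \label{lem:pingpong}
Suppose $G$ is primitive, $e$ is an edge of $T$, and
$\alpha\in\Omega_e$. Let $K\leq G$ leave invariant a non-empty subtree
$X$ of $B_{\bar e}$. If $K\cap G_e=G_\alpha\cap G_e$, then
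$K=G_\alpha\cap G_e$.
\end{lemma}

\begin{proof}
Put $C:=G_\alpha\cap G_e$ and suppose $K\neq C$. The branch
$B_{\bar e}$ consists of the nodes whose geodesic to $T_\alpha$
traverses $e$. If $g\in G_\alpha\setminus C$, then $e$ and $e^g$ are
distinct edges at the same distance from $T_\alpha$, and no geodesic to
$T_\alpha$ traverses both. The same reasoning applies to $K$ and $X$.
Hence
\[ (B_{\bar e})^g\subseteq B_e \quad (g\in G_\alpha\setminus C),
   \qquad
   (B_e)^k\subseteq B_{\bar e} \quad (k\in K\setminus C). \]

Let $H:=\langle G_\alpha,K\rangle$. An element of $K\setminus C$ maps
$T_\alpha$ into $B_{\bar e}$, so $H\neq G_\alpha$. Given
$h\in H\setminus G_\alpha$, write $h=g_0k_1g_1\cdots k_ng_n$ with
$g_i\in G_\alpha$, $k_i\in K$ and $n\geq1$ minimal. Then none of
$k_1,\ldots,k_n,g_1,\ldots,g_{n-1}$ lies in $C$. The two inclusions
show that $g_0k_1g_1\cdots k_n$ maps $T_\alpha$ into $B_{\bar e}$,
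which is disjoint from $T_\alpha$. As $g_n$ preserves $T_\alpha$, we
obtain $T_{\alpha^h}\cap T_\alpha=\emptyset$.

By (D3) and transitivity, some $\alpha'\neq\alpha$ satisfies
$T_{\alpha'}\cap T_\alpha\neq\emptyset$. This point is not in
$\alpha^H$. Thus $G_\alpha<H<G$, contrary to primitivity.
\end{proof}

We can now prove the main result of this section.

\begin{thm} \label{thm:group}
Let $G$ be a transitive group of permutations of an infinite set
$\Omega$ with a $G$-invariant decomposition. Then $G$ is primitive if
and only if both of the following hold.
\begin{itemize}
\item[(A)] Every local congruence is trivial or universal.
\item[(B)] Whenever $e,f\in E(y)$ are distinct, $\alpha\in\Omega_e$ and
$\beta\in\Omega_f$, the group
$K=\langle G_{\alpha,y},G_{\beta,y}\rangle$ satisfies
\[ K\cap G_e\neq G_{\alpha,y}\quad\text{or}\quad
   K\cap G_f\neq G_{\beta,y}. \]
\end{itemize}
\end{thm}

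\begin{proof}
Suppose $G$ is primitive. Then (A) follows from Lemma~\ref{lem:extend}.
If (B) fails, two applications of Lemma~\ref{lem:pingpong} with
$X=\{y\}$ give $K=G_{\alpha,y}=G_{\beta,y}$. Hence
\[ G_\beta\cap G_e=G_{\beta,y}\cap G_e=K=G_\alpha\cap G_e. \]
Apply the lemma once more, to the group $G_\beta$ and the subtree
$X=T_\beta$. It gives $G_\beta=K\leq G_\alpha$. This is impossible,
because $\alpha\neq\beta$ and $G$ is infinite and primitive.

Conversely, suppose (A) holds and $\approx$ is a congruence that is
neither trivial nor universal. We show that (B) fails. The restrictions
of $\approx$ to the sets $V_x$ form a local congruence. It is not
universal, since the sets at adjacent nodes intersect and $T$ is
connected. So it is trivial, and distinct equivalent points have
disjoint subtrees.

Choose distinct points $\alpha\approx\beta$ with
$d_T(T_\alpha,T_\beta)$ minimal. By (D2), the geodesic between these
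subtrees begins and ends at part nodes, so its length is $2r$ for some
$r\geq1$. Let $y$ be its midpoint, and let $e,f\in E(y)$ point towards
$T_\alpha$ and $T_\beta$ respectively. The group
$K=\langle G_{\alpha,y},G_{\beta,y}\rangle$ preserves the class of
$\alpha$. If $k\in K\cap G_e$, then $T_\alpha$ and $T_{\alpha^k}$ are
both at distance $r-1$ from the head of $e$, so they are at distance at
most $2r-2$ from each other. Minimality forces $\alpha^k=\alpha$. Thus
$K\cap G_e=G_{\alpha,y}$, and similarly $K\cap G_f=G_{\beta,y}$.
\end{proof}

For connectivity one the criterion can be stated with a single vertex
in place of two.

\begin{thm} \label{thm:one}
Let $G$ be any vertex-transitive group of automorphisms of a graph
$\Gamma$ of connectivity one, with block-cut-vertex tree $T$. Then $G$
is primitive on $V\Gamma$ if and only if both of the following hold.
\begin{itemize}
\item[(i)] The group $G$ is transitive on the blocks, each block has at
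least three vertices, and the stabiliser of a block is primitive on it.
\item[(ii)] If $e\in E(y)$, $\alpha\in\Omega_e$ and
$G_{\alpha,y}<K\leq G_y$, then some element of $K$ fixes $e$ and moves
$\alpha$.
\end{itemize}
\end{thm}

\begin{proof}
The separators are single vertices, so every invariant family of
equivalence relations on the blocks gives a local congruence. Hence (A)
says that there is one orbit of blocks, and that the stabiliser of a
block preserves only the trivial and universal relations on it. If the
blocks have two vertices, then $\Gamma$ is a tree and its bipartition
is a congruence. So primitivity implies (i), and it implies (ii) by
Lemma~\ref{lem:pingpong}.

Now assume (i) and (ii). Then (A) holds. If (B) fails, then (ii) gives
$G_{\alpha,y}=G_{\beta,y}$, with $y$ strictly between the nodes
$\alpha$ and $\beta$ of $T$. Call this group $C$.

By (i), the group $G_\beta$ is transitive on the blocks containing
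$\beta$. There are at least two of these and $C$ fixes one, so
$G_\beta\neq C$. Let $w$ be the first node on the geodesic from $y$ to
$\beta$ with $G_{\beta,w}\neq C$. Then $w\neq y$. Let $w'$ be the node
before $w$, and put $e':=(w,w')$. We have $\alpha\in\Omega_{e'}$, and
\[ G_{\alpha,w}=G_{\alpha,y}\cap G_w=C<G_{\beta,w},\qquad
   G_{\beta,w}\cap G_{e'}=G_{\beta,w'}=C. \]
Taking $K=G_{\beta,w}$ contradicts (ii).
\end{proof}

The obstruction found in \cite[Theorem 2.5]{smith10} is the equality
$G_{\alpha,y}=G_{\beta,y}$ for some $y$ strictly between $\alpha$ and
$\beta$. The last paragraph of the proof shows that, given (i), this is
one way for (ii) to fail. Example~\ref{ex:fano} shows that it is not
the only way.

Theorem~\ref{thm:one} also decides when a factor of an amalgam is
maximal. Let $G=A*_CB$ with $|A:C|\geq2$ and $|B:C|\geq3$. The
Bass--Serre tree is the block-cut-vertex tree of the graph in which two
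nodes of type $A$ are joined when they are at distance two. So $A$ is
maximal in $G$ if and only if $C$ is maximal in $B$ and (ii) holds.

\section{Global structure}

In this section $\Gamma$ is a connected vertex-transitive graph with
more than one end, $\Omega=V\Gamma$ and $G=\aut\Gamma$. Our aim is to
replace (B), which refers to vertices arbitrarily far from $y$, by a
condition on the parts themselves.

The decomposition comes from the work of Dunwoody and Kr\"on \cite{dk},
in the form given by Carmesin, Hamann and Miraftab \cite{chm}. A
tree-decomposition in the usual sense is required only to satisfy (D1)
and to have any two adjacent vertices in a common set $V_x$.

\begin{thm}[\cite{dk, chm}] \label{thm:dk}
The graph $\Gamma$ has a $G$-invariant tree-decomposition with an edge
$e$ such that $|S_e|=\kappa$ and both $\Omega_e$ and $\Omega_{\bar e}$
contain rays. \qed
\end{thm}

For locally finite graphs this is contained in
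\cite[Corollary 1.2]{chm}. Otherwise $\kappa$ is the connectivity, so
each vertex of a separating set of size $\kappa$ has a neighbour in
every component left by its removal. The graph is then well-separable
in the sense of \cite{chm}, and Lemmas~2.3 and~2.8 and Theorem~3.2 of
that paper apply.

Contract every edge of this tree outside the orbit of $\{e,\bar e\}$,
taking unions of the corresponding sets. Then subdivide each remaining
edge $f$ by a separator node carrying the set $S_f$. We obtain a
$G$-invariant decomposition of $\Gamma$ in which
\begin{itemize}
\item every set $\Omega_f$ is non-empty;
\item every separator node $s$ has two neighbours, and $|V_s|=\kappa$;
\item $G$ is transitive on the separator nodes.
\end{itemize}
Call such a decomposition {\em basic}. It has at most two orbits of
part nodes and at most four orbits of directed edges.

More generally, we now fix any $G$-invariant decomposition of $\Gamma$
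in which every $\Omega_e$ is non-empty and every $S_e$ is finite. The
block-cut-vertex tree is another example. The following lemma plays the
role of \cite[Lemma 3.1]{smith10}.

\begin{lemma} \label{lem:glue}
Let $y$ be a node, $\sigma$ an automorphism of the subgraph induced on
$V_y$, and $\pi$ a permutation of $E(y)$. Suppose that for each
$e\in E(y)$ some $g_e\in G$ maps $e$ to $e^\pi$ and agrees with
$\sigma$ on $S_e$. Then there is $g\in G_y$ that induces $\sigma$ and
$\pi$, and agrees with $g_e$ on $\Omega_e$ for every $e\in E(y)$.
\end{lemma}

\begin{proof}
Define $g$ to be $\sigma$ on $V_y$ and $g_e$ on $\Omega_e$. This is a
permutation of $\Omega$. Every edge of $\Gamma$ lies in $V_y$ or in one
of the sets $\Omega_e\cup S_e$. Since $g$ permutes these sets and
induces isomorphisms between them, it lies in $G$.

It remains to check that $e^g=e^\pi$. The element $h:=gg_e^{-1}$
preserves $\Omega_e$ and $\Omega_{\bar e}$, both of which are
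non-empty. So $B_e$ meets $(B_e)^h$, and $B_{\bar e}$ meets
$(B_{\bar e})^h$. If $e^h\neq e$, it follows that one of $B_e$ and
$(B_e)^h$ properly contains the other. The intersection of the branches
$(B_e)^{h^n}$, for $n\in\mathbb{Z}$, is then empty. But it contains
$T_\alpha$ for every $\alpha\in\Omega_e$. Hence $e^h=e$.
\end{proof}

Thus the {\em local group} at $y$, that is, the group induced by $G_y$
on $V_y\cup E(y)$, consists of all pairs $(\sigma,\pi)$ as in the
lemma. We shall need the following special case.
\begin{itemize}
\item[($*$)] If $e\in E(y)$ and $n\in N_e$, then some $n'\in G$ agrees
with $n$ on $\Omega_e$, fixes every vertex outside $\Omega_e$, and
fixes every edge in $E(y)$.
\end{itemize}

We attach to each edge $e=(y,z)$ some subgroups lying between $N_e$ and
$G_e$. Put $\cP_e^0:=\emptyset$. Let $\cP_e^{k+1}$ consist of those
groups in the following list that contain $N_e$:
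\[ G_e\cap G_\alpha\quad(\alpha\in V_z\setminus S_e),\qquad
   G_e\cap P\quad(P\in\cP_f^k,\ f\in E(z)\setminus\{\bar e\}). \]
Finally, put $\cP_e:=\bigcup_k\cP_e^k$. The members of $\cP_e$
correspond to subgroups of the finite group $G_e/N_e\leq\sym(S_e)$, and
each step of the recursion takes place in the local group at $z$.

\begin{lemma} \label{lem:recursion}
If $e=(y,z)$, then $\cP_e^k$ is the set of groups $G_{\alpha,y}$ such
that $\alpha\in\Omega_e$, $d_T(y,T_\alpha)\leq k$ and
$N_e\leq G_\alpha$.
\end{lemma}

\begin{proof}
We use induction on $k$. The set $\Omega_e$ is the union of
$V_z\setminus S_e$ and the sets $\Omega_f$ with
$f\in E(z)\setminus\{\bar e\}$. For $\alpha\in\Omega_f$ we have
$G_{\alpha,y}=G_e\cap G_{\alpha,z}$ and
$d_T(y,T_\alpha)=d_T(z,T_\alpha)+1$. So it is enough to show that, for
such $\alpha$, the inclusion $N_e\leq G_\alpha$ implies
$N_f\leq G_\alpha$. Given $n\in N_f$, apply ($*$) at $z$. The resulting
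element $n'$ fixes $e$ and fixes $V_z$ pointwise, so it lies in $N_e$.
Hence $\alpha^n=\alpha^{n'}=\alpha$.
\end{proof}

\begin{thm} \label{thm:main}
Let $\Gamma$ be a connected vertex-transitive directed graph with more
than one end. Take a basic decomposition of $\Gamma$, or any other
decomposition as above. Then $\Gamma$ is primitive if and only if both
of the following hold.
\begin{itemize}
\item[(A)] Every local congruence is trivial or universal.
\item[(B$'$)] Whenever $e,f\in E(y)$ are distinct, $P\in\cP_e$ and
$Q\in\cP_f$,
\[ \langle P,Q\rangle\cap G_e\neq P\quad\text{or}\quad
   \langle P,Q\rangle\cap G_f\neq Q. \]
\end{itemize}
For a basic decomposition $\cP_e=\cP_e^{4m}$, where $m$ is the number
of subgroups of $\sym(\kappa)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:recursion}, condition (B$'$) is condition (B)
restricted to those $\alpha$ and $\beta$ with $N_e\leq G_\alpha$ and
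$N_f\leq G_\beta$. By Theorem~\ref{thm:group}, it suffices to show that
any pair $\alpha,\beta$ violating (B) is of this kind. Let $n\in N_e$,
and take $n'$ as in ($*$). Then $n'$ fixes $\beta$, $y$ and $e$, so
\[ n'\in\langle G_{\alpha,y},G_{\beta,y}\rangle\cap G_e=G_{\alpha,y}. \]
Thus $n$ fixes $\alpha$. In the same way, $N_f$ fixes $\beta$.

The sets $\cP_e^k$ increase with $k$ and are permuted by $G$. Once a
step changes none of them, no later step does. In a basic decomposition
there are at most four orbits of edges and each set has at most $m$
members, so at most $4m$ steps make a change.
\end{proof}

All the groups in (B$'$) contain the kernel of the action of $G_y$ on
$V_y\cup E(y)$. So both conditions can be read off from the local
groups and the way they are glued along separators. When the local
groups have finite degree, a basic decomposition gives a finite test.
We do not know whether the bound $4m$ is close to optimal.

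Call $e=(y,z)$ a {\em seed} if $N_e$ fixes a vertex of
$V_z\setminus S_e$. Without seeds the recursion never starts, and we
obtain the following.

\begin{cor} \label{cor:noseed}
If no edge is a seed, then $\Gamma$ is primitive if and only if
{\rm (A)} holds. \qed
\end{cor}

In a block-cut-vertex tree we have $N_e=G_e$. If the block stabilisers
are primitive, then seeds exist precisely when these stabilisers act
regularly. In that case (B$'$) fails at every cut vertex, with $P=G_e$
and $Q=G_f$. This is how regularity enters Theorem~\ref{thm:smith}.

We turn to connectivity two. By \cite{jw89}, an infinite primitive
graph of connectivity two is not locally finite, so it has more than
one end and $\kappa=2$. Take a basic decomposition. For an edge
$e=(t,s)$ leaving a part node, let $t'$ be the other neighbour of $s$,
and put $e':=(t',s)$. Then $G_e=G_{e'}$, $N_e=N_{e'}$ and
$|G_e:N_e|\leq2$. By Lemma~\ref{lem:recursion} we also have
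$\cP_e=\cP_{(s,t')}$. Say that $e$ is {\em marked} if $N_e$ fixes a
vertex of $V_{t'}\setminus V_s$.

\begin{thm} \label{thm:two}
Suppose $\kappa=2$. Then $\Gamma$ is primitive if and only if {\rm (A)}
holds and every marked edge $e=(t,s)$ satisfies the following:
\begin{itemize}
\item[(a)] $e'$ is not marked;
\item[(b)] $G_e$ fixes no vertex of $V_{t'}\setminus V_s$;
\item[(c)] for every other marked edge $f\in E(t)$, the group
$\langle N_e,N_f\rangle$ contains $G_e$ or $G_f$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose $\Gamma$ is primitive. We first show that $G_t\neq G_e$ for
every edge $e=(t,s)$ leaving a part node. Otherwise no part node is the
tail of two edges of $e^G$. Following the edges of $e^G$ then leads
from every node to one and the same node or end of $T$, which $G$ must
fix. If $G$ fixes a node $x$, then $V_x=\Omega$, contrary to the sets
$\Omega_f$ being non-empty. If $G$ fixes an end, then translation
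towards that end defines a homomorphism $G\to\mathbb{Z}$. It is
non-zero, since there are only finitely many orbits of nodes. Take an
edge $f$ pointing away from the end, and $\alpha\in\Omega_f$. Then
$G_\alpha$ fixes the node of $T_\alpha$ nearest to the end. So
$G_\alpha$ lies in the kernel of the homomorphism, and is not maximal.

Lemma~\ref{lem:pingpong}, with $K=G_t$, now shows that
$G_e\notin\cP_e$. Hence if $e$ is marked, then (b) holds,
$\cP_e=\{N_e\}$ and $|G_e:N_e|=2$. Conditions (a) and (c) follow from
(B$'$) at $s$ and at $t$ respectively.

Conversely, assume (A) and (a)--(c). By Corollary~\ref{cor:noseed} we
may suppose that some edge is marked. By (a) and transitivity on
separator nodes, exactly one of $e$ and $e'$ is marked at each
separator node. By (b), we always have $N_e\neq G_e$.

We show, by induction along the recursion, that
$\cP_e\subseteq\{N_e\}$ and that $\cP_e$ is empty unless $e$ is marked.
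For members arising from vertices of $V_{t'}\setminus V_s$, this
follows from (b) and the definition of a marked edge. By induction, any
other member has the form $G_e\cap N_f$, where
$f\in E(t')\setminus\{e'\}$ is marked and $N_e\leq N_f$. There are two
cases.

If $S_f\neq V_s$, then $N_f$ fixes a vertex of $V_{t'}\setminus V_s$.
So $e$ is marked, and $G_e\cap N_f=N_e$ by (b).

If $S_f=V_s$, then again $G_e\cap N_f=N_e$. The group
$\langle N_{e'},N_f\rangle=N_f$ fixes $V_s$ pointwise, so it contains
neither $G_{e'}$ nor $G_f$. By (c) the edge $e'$ is not marked, and
therefore $e$ is. This completes the induction.

Condition (B$'$) is now vacuous at separator nodes, and at part nodes
it follows from (c). So $\Gamma$ is primitive by
Theorem~\ref{thm:main}.
\end{proof}

Under a transitivity assumption this becomes an exact analogue of
Theorem~\ref{thm:smith}.

\begin{cor} \label{cor:two}
Suppose $\kappa=2$ and $G_t$ is transitive on $E(t)$ for each part node
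$t$. Then $\Gamma$ is primitive if and only if no edge is marked and
each $G_t$ preserves only the trivial and universal relations on $V_t$.
\end{cor}

\begin{proof}
The condition on the groups $G_t$ implies (A): the separators have two
vertices, so a local congruence that is universal at one node is
non-trivial, and hence universal, at its neighbours. Conversely, a
$G_t$-invariant equivalence relation on $V_t$ is trivial on all the
adjacent separators or universal on all of them. Transport it to the
orbit of $t$, and give every other node the trivial or the universal
relation accordingly. The result is a local congruence. So the
condition on the groups $G_t$ is equivalent to (A).

It remains to show that a primitive $\Gamma$ has no marked edge
$e=(t,s)$. If it has one, then $\cP_e=\{N_e\}$ and $G_e$ interchanges
the vertices $\gamma,\delta$ of $V_s$. Since
$G_{t,\gamma}\cap G_e=N_e$, Lemma~\ref{lem:pingpong} gives
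$G_{t,\gamma}=N_e$, and this group fixes $\delta$. So the primitive
group induced on $V_t$ has prime order, and that order is two. Hence
$G_t=G_e$, which was ruled out in the proof of Theorem~\ref{thm:two}.
\end{proof}

\section{Examples}

The first example shows that Theorem~\ref{thm:main} cannot be reduced
to connectivity one by M\"oller's method.

\begin{example}
Let $\kappa\geq2$ and $n\geq\kappa+2$. Glue copies of the complete
graph $K_n$ in a tree-like way, so that each $\kappa$-subset of each
copy lies in exactly two copies. The resulting graph has connectivity
$\kappa$. The copies are its maximal cliques, so they are the parts of
an invariant decomposition. Every bijection between two copies extends
outwards to an automorphism. Thus $G_t$ induces $\sym(n)$ on $V_t$,
condition (A) holds, and there are no seeds. The graph is primitive by
Corollary~\ref{cor:noseed}.

Suppose $G$ also acted on a graph of connectivity one with the same
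vertices, and let $T'$ be the block-cut-vertex tree of that graph. The
vertices of $V_t$ would be pairwise equidistant in $T'$, so all pairs
of them would have the same midpoint. Neighbouring copies share a pair,
so this midpoint would be independent of $t$, and fixed by $G$. This is
impossible, since $T'$ has infinite diameter and $G$ is transitive on
its cut vertices.
\end{example}

Next we show that both conditions in Corollary~\ref{cor:two} can fail
in a primitive graph of connectivity two.

\begin{example}
Form $\Lambda$ from a $5$-cycle by replacing each vertex with a pair of
adjacent {\em twins} and joining consecutive pairs completely. Then
$\aut\Lambda$ is the wreath product of $C_2$ with the dihedral group of
degree five. It has two orbits on ordered pairs of adjacent vertices,
given by the {\em twin edges} and the remaining {\em cross edges}. Glue
copies of $\Lambda$ along edges in a tree-like way, so that every edge
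lies in two copies, as a twin edge in one and a cross edge in the
other. The copies are the maximal $3$-connected subgraphs, and every
isomorphism between two of them extends outwards. So we have a basic
decomposition in which $G$ is transitive on the parts and $G_t$ induces
$\aut\Lambda$.

The only non-trivial, non-universal congruence of $\aut\Lambda$ is the
twin relation. It does not give a local congruence, because it would
identify the vertices of each separator on one side only. So (A) holds.

The pointwise stabiliser of a cross edge fixes the twins of its ends,
while that of a twin edge fixes no further vertex of $\Lambda$. So
$(t,s)$ is marked precisely when $V_s$ is a twin edge of $V_t$, and (a)
holds. The setwise stabiliser of a cross edge fixes no vertex of
$\Lambda$, which gives (b). We can interchange one pair of twins while
fixing the others, which gives (c). By Theorem~\ref{thm:two} the graph
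is primitive, although its parts are imprimitive and it has marked
edges.
\end{example}

The third example shows that the converse of
\cite[Theorem 2.5]{smith10} is false.

\begin{example} \label{ex:fano}
Let $\Gamma$ have connectivity one, with every block a $K_4$ and every
vertex in seven blocks. For each vertex $\gamma$, label its $21$
neighbours bijectively by the flags $(p,\ell)$ of the Fano plane, so
that the blocks at $\gamma$ correspond to the points $p$. Let $G$
consist of the automorphisms $g$ that, for every $\gamma$, induce a
collineation from the plane at $\gamma$ to the plane at $\gamma^g$.

A point stabiliser in $\mathrm{PGL}_3(2)$ induces $\sym(3)$ on the
lines through that point. So every bijection between blocks, and every
collineation at a vertex, extends outwards to an element of $G$. In
particular (i) of Theorem~\ref{thm:one} holds, and every node
stabiliser is $2$-transitive on the neighbours of that node in $T$.

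Let $\alpha$ be the neighbour of $\gamma$ labelled $(p,\ell)$, and let
$K$ be the stabiliser of $\ell$ in $G_\gamma$. Then $K$ moves $\alpha$,
but every element of $K$ that fixes $p$ fixes $\alpha$. So (ii) fails
and $G$ is imprimitive.

Nevertheless, $G_{\alpha,y}\neq G_{\beta,y}$ for all vertices
$\alpha,\beta$ and all $y$ strictly between them. This is clear if
$\alpha$ and $\beta$ share a block. Otherwise take a cut vertex
$\gamma$ between them, and suppose without loss of generality that $y$
lies on the geodesic from $\alpha$ to $\gamma$. Let $p$ and $q$ be the
points at $\gamma$ in the directions of $\alpha$ and $\beta$. Some
elation with centre $p$ moves $q$. It fixes every line through $p$, so
it extends to an element of $G$ that is trivial on the branch
containing $\alpha$. This element fixes $\alpha$ and $y$, and moves
$\beta$.

This group is moreover topologically simple. It is closed in $\aut T$,
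fixes no end, and preserves no proper subtree. The elements just
constructed show that every branch has a non-trivial pointwise
stabiliser. By \cite[Theorem 6]{mv}, the closure of the subgroup
generated by these stabilisers is topologically simple. That subgroup
contains the pointwise stabiliser of each block, which is a product of
four subgroups each fixing a branch. It therefore contains each
$G_\gamma$, as elations generate $\mathrm{PGL}_3(2)$, and so it is $G$.

The group $\langle G_\alpha,K\rangle$ is a proper open subgroup, by the
proof of Lemma~\ref{lem:pingpong}. It fixes no node, so it is not
compact. Caprace and De Medts \cite[Theorem A]{cdm} showed that this
cannot happen for a simple locally primitive group with property (P).
The example shows that it is not enough to assume instead that branches
have non-trivial pointwise stabilisers, as is asserted in
\cite[Theorem 11]{mv}.
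\end{example}

Finally, the bound on distance in Theorem~\ref{thm:main} has no
counterpart for arbitrary groups, even when $\kappa=1$.

\begin{example}
For each $n\geq3$, Tent \cite{tent} constructed a thick generalised
$n$-gon whose automorphism group is transitive on the ordered ordinary
$n$-gons, and hence on the paths of length $n$ that start at a point.
Let $T$ be the universal cover of its incidence graph, let $\Omega$ be
the set of nodes lying above points, and let $G$ be the group of all
lifts of type-preserving automorphisms. Then $T$ is the
block-cut-vertex tree of a graph on $\Omega$.

Block stabilisers are $2$-transitive, so (A) holds. If
$d_T(\alpha,\beta)\leq n$, then some element of $G$ moves $\alpha$ and
fixes every other node of the geodesic from $\beta$ to $\alpha$. So (B)
holds for all such pairs. Yet $G$ is imprimitive, since the fibres of
the covering map form a congruence.
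\end{example}

\end{document}
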